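\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tm}{T_{\mathrm{max}}}

\title{\uppercase{A short proof of the sharp criterion for global existence and finite time blow-up in a chemotaxis system in supercritical dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}. Primary 35B44; Secondary 35B51, 35K55, 35Q92.}
\footnotetext{\textit{Key words and phrases}. indirect signal production, blow-up, self-similar subsolution, biharmonic Gel'fand equation.}}

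\begin{abstract}
This paper deals with radial solutions in $\R^d$, $d\ge5$, of
\begin{equation}\tag{$\star$}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
0=\Delta v+w,\\
w_t=\Delta w+u.
\end{cases}
\end{equation}
Soga proved that a family of steady states, given by $\Delta^2\phi=e^\phi$, separates global existence from finite time blow-up, and deduced a classification in critical Morrey norms that changes at $d=13$. We give a short and direct proof of these results. We replace the tail of the steady state by the singular steady state, raise the two amplitudes slightly, and let the resulting profile shrink self-similarly. This produces a subsolution that starts below the initial data and blows up, so that no monotonicity of solutions and no analysis of long-time limits is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In the model of Keller and Segel \cite{KS}, cells move up the gradient of a chemical that they secrete themselves. If the chemical is instead produced through a diffusing intermediate, one is led to the Cauchy problem
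\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\R^d\times(0,\infty),\\
0=\Delta v+w&\text{in }\R^d\times(0,\infty),\\
w_t=\Delta w+u&\text{in }\R^d\times(0,\infty),\\
(u,w)(\cdot,0)=(u_0,w_0)&\text{in }\R^d
\end{cases}
\end{equation}
for the cell density $u$, the attractant $v$ and the intermediate $w$.

\subsection{Critical and supercritical dimensions}

The equations in \eqref{P} are preserved by $(u,v,w)\mapsto(\mu^4u,v,\mu^2w)(\mu x,\mu^2t)$, so the total mass of $u$ is scale invariant when $d=4$. For fully parabolic versions of the system in that dimension the critical mass is $(8\pi)^2$ (see \cite{FS1,FS2,HL}). For $d\ge5$, finite time blow-up in balls was obtained for related systems in \cite{TW,MLL}.

In the whole space, the model case is the parabolic-elliptic system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+u,\qquad d\ge3.
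\]
Biler, Karch and Pilarczyk \cite{BKP} constructed global radial solutions when the critical Morrey norm of the data is less than that of the singular steady state $2(d-2)|x|^{-2}$. Naito \cite{N} showed that this bound is optimal for $d\ge10$, and that for $3\le d\le9$ some global solutions exceed it. Further results on this threshold are in \cite{Wi,NS}. Soga \cite{S} developed the corresponding theory for \eqref{P}.

\subsection{The problem}

From now on $d\ge5$, $r=|x|$ and $\Lambda:=8(d-4)(d-2)$. Away from the origin, \eqref{P} has the singular stationary solution
\[
u_C=\frac{\Lambda}{r^4},\qquad v_C=-4\log r,\qquad w_C=\frac{4(d-2)}{r^2}.
\]
By \cite[Theorem 2]{AGG} (see also \cite[Theorem 4]{BFFG}), to each $\alpha>0$ there corresponds exactly one $\beta_0(\alpha)<0$ for which the radial solution of
\begin{equation}\label{gelfand}
\Delta^2\phi=e^\phi,\quad \phi(0)=\log\alpha,\quad \Delta\phi(0)=\beta_0(\alpha),\quad \phi'(0)=(\Delta\phi)'(0)=0
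\end{equation}
belongs to $C^4(\R^d)$ and satisfies
\begin{equation}\label{tail}
\lim_{r\to\infty}r^4e^{\phi(r)}=\Lambda.
\end{equation}
We fix any $\alpha>0$ and this $\phi$. Then $(e^\phi,\phi,-\Delta\phi)$ is a regular stationary solution of \eqref{P}. The main theorem of \cite{S} says that it is a threshold for blow-up, and our purpose is to prove this in a simple way. Beyond the defining properties \eqref{gelfand} and \eqref{tail} of $\phi$, we use only textbook facts on linear equations.

\subsection{Notation}

Let $\cX$ be the set of nonnegative radial functions in $C(\R^d)\cap L^\infty(\R^d)$, and let $\sigma_d$ be the area of the unit sphere. Inequalities between pairs are meant componentwise. For radial $f$ we put
\begin{gather*}
\cA f(r):=r^{-d}\int_0^r\rho^{d-1}f(\rho)\,d\rho=\int_0^1s^{d-1}f(sr)\,ds,\\
Df:=rf_r+df,\qquad Lf:=f_{rr}+\frac{d+1}{r}f_r=\frac1r(Df)_r .
\end{gather*}
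Then $D\cA f=f$. Smoothness at $r=0$ always refers to the even extension, and $Lf(0)=(d+2)f_{rr}(0)$. As in \cite{S}, the critical Morrey norms of a nonnegative radial function are
\[
\|f\|_{M^{d/k}}:=\sup_{R>0}R^{k-d}\int_{|x|<R}f\,dx=\sigma_d\sup_{r>0}r^k\cA f(r),\qquad k=2,4.
\]
In particular $\|u_C\|_{M^{d/4}}=8(d-2)\sigma_d$ and $\|w_C\|_{M^{d/2}}=4\sigma_d$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

A \emph{solution} on $[0,T)$ is a radial classical solution of \eqref{P} for which
\[
u,w\in C(\R^d\times[0,T))\cap C^{2,1}(\R^d\times(0,T))
\]
are nonnegative, and bounded on $\R^d\times[0,T']$ for every $T'<T$. The second equation then amounts to $\nabla v=-x\,\cA w$, and the additive constant in $v$ plays no role. Every $(u_0,w_0)\in\cX^2$ has a unique maximal solution (Proposition~\ref{local}), whose existence time is denoted by $\Tm$.

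\subsection{Main results}

The first theorem is the criterion \cite[Theorem 1.5]{S}. Its part (ii) contains both blow-up assertions made there.

\begin{theorem}\label{th:main}
Let $d\ge5$ and $(u_0,w_0)\in\cX^2$.
\begin{enumerate}
\item[\rm(i)] If $u_0\le\lambda e^\phi$ and $w_0\le\lambda(-\Delta\phi)$ for some $\lambda\in(0,1]$, then $\Tm=\infty$, and for all $R>0$ and $t\ge0$
\begin{equation}\label{massbound}
\begin{aligned}
\int_{|x|<R}u(x,t)\,dx&\le\lambda\int_{|x|<R}e^\phi\,dx,\\
\int_{|x|<R}w(x,t)\,dx&\le\lambda\int_{|x|<R}(-\Delta\phi)\,dx.
\end{aligned}
\end{equation}
\item[\rm(ii)] If $u_0\ge\lambda_1e^\phi$ and $w_0\ge\lambda_2(-\Delta\phi)$ for some $\lambda_1,\lambda_2>1$, then $\Tm<\infty$ and
\begin{equation}\label{blow}
\lim_{t\to\Tm}\bigl(\|u(t)\|_\infty+\|w(t)\|_\infty\bigr)=\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses the hypotheses only after integration over the balls $\{|x|<R\}$. In (ii) it bounds $\Tm$ in terms of $\phi$ and $\min\{\lambda_1,\lambda_2\}$ alone.
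\end{remark}

The next two theorems are the classification in \cite[Theorems 1.8 and 1.10]{S}.

\begin{theorem}\label{th:small}
There is a number $\lambda$, equal to $1$ if $d\ge13$ and lying in $(0,1)$ if $5\le d\le12$, with the following property. If $(u_0,w_0)\in\cX^2$, $u_0\le\lambda e^\phi$ and $w_0\le\lambda(-\Delta\phi)$, then $\Tm=\infty$ and
\[
\sup_{t>0}\|u(t)\|_{M^{d/4}}\le8(d-2)\sigma_d,\qquad\sup_{t>0}\|w(t)\|_{M^{d/2}}\le4\sigma_d.
\]
\end{theorem}

\begin{theorem}\label{th:large}
Above the norms of $u_C$ and $w_C$, the following holds.
\begin{enumerate}
\item[\rm(i)] If $d\ge13$, then for any $K_0>8(d-2)\sigma_d$ and $K_1>4\sigma_d$ some $(u_0,w_0)\in\cX^2$ satisfies $\|u_0\|_{M^{d/4}}=K_0$, $\|w_0\|_{M^{d/2}}=K_1$ and $\Tm<\infty$.
\item[\rm(ii)] If $5\le d\le12$, then some $(u_0,w_0)\in\cX^2$ satisfies $\|u_0\|_{M^{d/4}}>8(d-2)\sigma_d$, $\|w_0\|_{M^{d/2}}>4\sigma_d$ and $\Tm=\infty$.
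\end{enumerate}
\end{theorem}

The same tools confirm, for bounded data, a statement expected in \cite[Remark 1.4]{S}. It is not needed for the three theorems.

\begin{proposition}\label{pr:extra}
Let $d\ge5$ and $(u_0,w_0)\in\cX^2$. If
\[
\|u_0\|_{M^{d/4}}<8(d-2)\sigma_d,\qquad\|w_0\|_{M^{d/2}}<4\sigma_d,
\]
then $\Tm=\infty$, and $(u(t),w(t))$ satisfies the same inequalities for all $t>0$.
\end{proposition}

\begin{remark}
By Theorem~\ref{th:large}\,(i), these two constants cannot both be increased when $d\ge13$. A separate result, \cite[Theorem 1.3]{S}, allows certain unbounded data under the smaller constants $6(d-2)\sigma_d$ and $3\sigma_d$. It plays no part in the criterion or the classification, and we do not treat unbounded data here.
\end{remark}

\subsection{Strategy and plan}

The difficult assertion is Theorem~\ref{th:main}\,(ii). The only earlier proof known to us, that of \cite{S}, argues by contradiction along the lines of \cite{N}. It shows that the mass functions of a particular solution are monotone in $r$ and in $t$, and uses a blow-up criterion for large data to confine infinite time blow-up to the origin. It then passes to a possibly singular stationary limit, excludes point masses in that limit, and finally rules the limit out through its behavior at infinity.

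We replace all these steps by one comparison. A strict stationary subsolution remains a subsolution when it is slowly shrunk by the scaling of \eqref{P}, at least on a bounded range of the similarity variable. Outside such a range, shrinking has no effect at all if the profile is exactly homogeneous there. By \eqref{tail}, the margin $\lambda_1,\lambda_2>1$ leaves enough room to make it so: we cut the steady state over to the singular one at a large radius. No rate of convergence in \eqref{tail} is required.

Several ingredients are borrowed. Mass functions go back to J\"ager and Luckhaus \cite{JL}. Tao and Winkler \cite{TW} used the fact that under indirect signal production they satisfy a cooperative system, and Lemma~\ref{CP} is a form of the whole-space comparison principle \cite[Lemma 2.2]{S}. Multiples of steady states serve as sub- and supersolutions in \cite[Proposition 6.3]{S}, as they do for the semilinear heat equation (cf.\ \cite{GNW}). Proving blow-up by self-similar subsolutions is the method of Souplet and Weissler \cite{SW}, and \cite[Proposition 5.2]{S} applies it to large data with an explicit rational profile. Regular and singular steady states have also been matched, by much finer arguments, to construct exact self-similar solutions of other equations \cite{CRS,NWZ}. Our contribution is the profile of Lemma~\ref{profile}, which fits under the initial data however close $\lambda_1$ and $\lambda_2$ are to $1$.

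Sections~\ref{sec:CP} and~\ref{sec:local} contain the comparison principle and the local theory, proved here so that no result of \cite{S} is assumed. The profile is built in Section~\ref{sec:stat}, and Theorem~\ref{th:main} follows in Section~\ref{sec:main}. The remaining statements are proved in Section~\ref{sec:morrey}.

\section{Comparison principle}\label{sec:CP}

The mass functions of a solution are $M:=\cA u$ and $W:=\cA w$. Integrating the first and third equations of \eqref{P} over $\{|x|<r\}$ gives $M_t=u_r/r+Wu$ and $W_t=w_r/r+M$. Since $u=DM$ and $w=DW$, this reads
\begin{equation}\label{mass}
(M,W)_t=\cN(M,W):=\bigl(LM+W\,DM,\ LW+M\bigr).
\end{equation}
A \emph{subsolution} on $[0,T]$ is a pair that is bounded and continuous on $[0,\infty)\times[0,T]$ and that, for $0<t\le T$, is of class $C^{2,1}$ and satisfies \eqref{mass} with $\le$ in place of equality. For a \emph{supersolution} the inequality is reversed.

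\begin{lemma}\label{CP}
Let $(M,W)$ be the mass functions of a solution that exists beyond the time $T$. A subsolution on $[0,T]$ that lies below $(M,W)$ at $t=0$ does so for all $t\in[0,T]$. Likewise, a supersolution that starts above $(M,W)$ stays above it.
\end{lemma}

\begin{proof}
Call the given pair $(\tilde M,\tilde W)$, and set $(p,q)=\pm(\tilde M-M,\tilde W-W)$, with the plus sign for a subsolution. Since
\[
\tilde W\,D\tilde M-W\,DM=\tilde W\,D(\tilde M-M)+u\,(\tilde W-W),
\]
we have in both cases
\begin{equation}\label{pq}
p_t\le Lp+\tilde W\,Dp+uq,\qquad q_t\le Lq+p.
\end{equation}
Let $K\ge1$ bound $|\tilde W|$ and $u$ for $t\le T$. Put $\xi=\delta e^{\gamma t}(1+r^2)$, where $\delta>0$ and $\gamma>2(d+2)+(d+3)K$. From $L\xi\le2(d+2)\xi$ and $0\le D\xi\le(d+2)\xi$ we get
\begin{equation}\label{xi}
\xi_t>L\xi+\tilde W\,D\xi+u\xi,\qquad\xi_t>L\xi+\xi.
\end{equation}
The inequality $\max\{p,q\}<\xi$ holds at $t=0$, and for large $r$ uniformly in $t$. If it fails somewhere, there is a first time $t_0>0$ at which $\max\{p,q\}=\xi$ at some $r_0\ge0$.

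If $p=\xi$ at $(r_0,t_0)$, then at this point $p_t\ge\xi_t$, $Dp=D\xi$ and $Lp\le L\xi$, while $uq\le u\xi$ because $u\ge0$. This contradicts the first inequalities in \eqref{pq} and \eqref{xi}. If $q=\xi$, then $q_t\ge\xi_t$, $Lq\le L\xi$ and $p\le\xi$, which contradicts the second ones. Hence $p,q<\xi$ throughout, and we let $\delta\to0$.
\end{proof}

\section{Local-in-time solutions}\label{sec:local}

The arguments of this section are standard. They rest on the heat kernel bound
\begin{equation}\label{heat}
\|\nabla\cdot e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty
\end{equation}
and on the maximum principle and interior regularity for linear parabolic equations \cite{LSU}.

\begin{proposition}\label{local}
For each $(u_0,w_0)\in\cX^2$, problem \eqref{P} has a unique maximal solution. If $\Tm<\infty$, then \eqref{blow} holds.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{CP}. It therefore suffices to construct a solution on $[0,\tau)$, where $\tau=1/(4K)$ and $K=\max\{1,\|u_0\|_\infty,\|w_0\|_\infty\}$. Restarting then gives the maximal solution and \eqref{blow}.

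For $j\ge1$ we cut off the drift by setting $B_jw=\chi(r/j)\,x\,\cA w$. This linear operator is bounded in the supremum norm. By \eqref{heat} and the contraction principle, the system
\[
u_t=\Delta u+\nabla\cdot(u\,B_jw),\qquad w_t=\Delta w+u
\]
has a bounded continuous radial mild solution $(u_j,w_j)$ with data $(u_0,w_0)$, which can be continued as long as it stays bounded. For $t>0$ the function $w_j$ is locally H\"older continuous, hence so are $B_jw_j$ and
\[
\nabla\cdot B_jw_j=\chi(r/j)\,w_j+(r/j)\chi'(r/j)\,\cA w_j .
\]
Thus the solution is classical. The maximum principle gives $u_j\ge0$, so that $w_j\ge0$ and $\nabla\cdot B_jw_j\le w_j$. It then gives
\[
\|u_j(t)\|_\infty\le K\exp\int_0^t\|w_j(s)\|_\infty\,ds,\qquad
\|w_j(t)\|_\infty\le K+\int_0^t\|u_j(s)\|_\infty\,ds.
\]
As $Ke^{2K\tau}<2K$ and $K+2K\tau<2K$, the solution exists on $[0,\tau]$ with $0\le u_j,w_j\le2K$.

Consequently $w_j$ and $\cA w_j$ are locally H\"older continuous for $t>0$, uniformly in $j$. On a given ball and for large $j$ we have
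\[
\partial_tu_j=\Delta u_j+(\cA w_j)\,x\cdot\nabla u_j+w_ju_j .
\]
By interior Schauder estimates, first for $u_j$ and then for $w_j$, a subsequence converges in $C^{2,1}_{\rm loc}(\R^d\times(0,\tau))$. The limit satisfies the equations in \eqref{P}.

It remains to check the initial values. For $\zeta\in C_c^\infty(\R^d)$,
\[
(\partial_t-\Delta)(\zeta u_j)=u_j(\Delta\zeta-\nabla\zeta\cdot B_jw_j)+\nabla\cdot\bigl(u_j(\zeta B_jw_j-2\nabla\zeta)\bigr).
\]
Hence \eqref{heat} yields $\|\zeta u_j(t)-e^{t\Delta}(\zeta u_0)\|_\infty\le C_\zeta\sqrt t$ with $C_\zeta$ independent of $j$. Also $\|w_j(t)-e^{t\Delta}w_0\|_\infty\le2Kt$. Both bounds pass to the limit, which is therefore continuous up to $t=0$ and takes the values $(u_0,w_0)$.
\end{proof}

\begin{lemma}\label{extend}
If $rW$ is bounded on $[0,\infty)\times[0,\Tm)$, then $\Tm=\infty$.
\end{lemma}

\begin{proof}
Since $|\nabla v|=rW$, Duhamel's formula and \eqref{heat} give
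\[
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t(t-s)^{-1/2}\|u(s)\|_\infty\,ds\qquad(t<\Tm).
\]
Choose $\gamma>0$ with $C\sqrt{\pi/\gamma}\le\frac12$. For $T<\Tm$, the finite number $m=\sup_{t\le T}e^{-\gamma t}\|u(t)\|_\infty$ satisfies $m\le\|u_0\|_\infty+m/2$. Thus
\[
\|u(t)\|_\infty\le2e^{\gamma t}\|u_0\|_\infty,\qquad\|w(t)\|_\infty\le\|w_0\|_\infty+2te^{\gamma t}\|u_0\|_\infty,
\]
and \eqref{blow} cannot occur at a finite time.
\end{proof}

\section{Stationary solutions and a shrinking profile}\label{sec:stat}

The mass functions of the regular and singular steady states are
\[
(P,Q):=\bigl(\cA e^\phi,\ \cA(-\Delta\phi)\bigr),\qquad
(P_C,Q_C):=(\cA u_C,\cA w_C)=\Bigl(\frac{8(d-2)}{r^4},\ \frac4{r^2}\Bigr).
\]
Integration over balls gives $\phi'=-rQ$ and $(\Delta\phi)'=rP$. Hence $LP=(e^\phi)'/r=-Q\,DP$ and $LQ=-(\Delta\phi)'/r=-P$, that is, $\cN(P,Q)=0$. In the same way $\cN(P_C,Q_C)=0$ for $r>0$. For constants $a$ and $b$ it follows that
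\begin{align}
\cN(aP,bQ)&=\bigl(a(b-1)Qe^\phi,\ (a-b)P\bigr),\label{mult}\\
\cN(aP_C,bQ_C)&=\bigl(4a(b-1)\Lambda r^{-6},\ 8(a-b)(d-2)r^{-4}\bigr).\label{multC}
\end{align}

\begin{lemma}\label{asym}
The functions $e^\phi$, $-\Delta\phi$, $P$ and $Q$ are positive and bounded, and
\begin{equation}\label{rep}
-\Delta\phi(r)=\int_r^\infty\rho P(\rho)\,d\rho,\qquad w_C(r)=\int_r^\infty\rho P_C(\rho)\,d\rho.
\end{equation}
Moreover, for $k=0,1,2$ and $r\to\infty$,
\begin{equation}\label{C2}
(P-P_C)^{(k)}=o(r^{-4-k}),\qquad(Q-Q_C)^{(k)}=o(r^{-2-k}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tail} and l'H\^opital's rule, $P\sim P_C$ at infinity. So $(\Delta\phi)'=rP$ is integrable, and $\Delta\phi$ has a finite limit $c$. Then $\phi'/r=\cA\Delta\phi\to c/d$, and $c=0$ because $\phi=O(\log r)$. This proves the first identity in \eqref{rep}, and the second is a direct computation. From \eqref{rep} we get $-\Delta\phi>0$ and $-\Delta\phi\sim w_C$, hence $Q>0$ and $Q\sim Q_C$. This gives the first assertion and \eqref{C2} for $k=0$.

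The cases $k=1,2$ follow in turn from $rf'=Df-df$ and $f''=Lf-\frac{d+1}rf'$, because
\begin{align*}
D(P-P_C)&=e^\phi-u_C=o(r^{-4}),& L(P-P_C)&=Q_Cu_C-Qe^\phi=o(r^{-6}),\\
D(Q-Q_C)&=-\Delta\phi-w_C=o(r^{-2}),& L(Q-Q_C)&=P_C-P=o(r^{-4}).\qedhere
\end{align*}
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{profile}
For each $\lambda>1$ there are $\varepsilon>0$ and positive bounded $C^2$ functions $F,G$ on $[0,\infty)$ such that $(F,G)\le\lambda(P,Q)$ and
\begin{equation}\label{prof}
\varepsilon\,(4F+rF',\ 2G+rG')\le\cN(F,G)\qquad\text{on }[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Fix $1<b<a<\lambda$. For $R>0$ let $\chi_R(r)=\chi(r/R)$ and
\[
F=a\bigl(\chi_RP+(1-\chi_R)P_C\bigr),\qquad G=b\bigl(\chi_RQ+(1-\chi_R)Q_C\bigr).
\]
For large $R$, \eqref{C2} gives $(aP_C,bQ_C)\le\lambda(P,Q)$ on $[R,\infty)$, and so $(F,G)\le\lambda(P,Q)$ everywhere.

Both components of $\cN(F,G)$ are positive on $[0,R]$ by \eqref{mult}, and on $[2R,\infty)$ by \eqref{multC}. On $[R,2R]$, Leibniz' rule and \eqref{C2} show that
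\[
(F-aP_C)^{(k)}=o(R^{-4-k}),\qquad(G-bQ_C)^{(k)}=o(R^{-2-k})\qquad(k=0,1,2)
\]
uniformly as $R\to\infty$. Therefore
\[
\cN(F,G)=\cN(aP_C,bQ_C)+\bigl(o(R^{-6}),\ o(R^{-4})\bigr)\qquad\text{on }[R,2R].
\]
In view of \eqref{multC}, we can fix $R$ so large that both components of $\cN(F,G)$ are positive on all of $[0,\infty)$.

On the compact interval $[0,2R]$, \eqref{prof} now holds for small $\varepsilon>0$ by continuity. On $[2R,\infty)$ its left-hand side is zero, since $F$ and $G$ are multiples of $r^{-4}$ and $r^{-2}$ there.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) By \eqref{mult} with $a=b=\lambda\le1$, the pair $\lambda(P,Q)$ is a time-independent supersolution. It lies above $(M,W)$ at $t=0$, so Lemma~\ref{CP} gives $(M,W)\le\lambda(P,Q)$ for $t<\Tm$. This is \eqref{massbound}. Since $rQ$ is bounded by Lemma~\ref{asym}, Lemma~\ref{extend} yields $\Tm=\infty$.

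\medskip
(ii) Take $F$, $G$ and $\varepsilon$ from Lemma~\ref{profile} with $\lambda=\min\{\lambda_1,\lambda_2\}$. For $0\le t<1/(2\varepsilon)$ put
\[
\ell=\sqrt{1-2\varepsilon t},\qquad y=r/\ell,\qquad
\underline M(r,t)=\ell^{-4}F(y),\qquad\underline W(r,t)=\ell^{-2}G(y).
\]
Since $\ell'=-\varepsilon/\ell$, inequality \eqref{prof} gives
\begin{align*}
\underline M_t&=\varepsilon\ell^{-6}\bigl(4F(y)+yF'(y)\bigr)\le\ell^{-6}(LF+G\,DF)(y)=L\underline M+\underline W\,D\underline M,\\
\underline W_t&=\varepsilon\ell^{-4}\bigl(2G(y)+yG'(y)\bigr)\le\ell^{-4}(LG+F)(y)=L\underline W+\underline M.
\end{align*}
So $(\underline M,\underline W)$ is a subsolution on $[0,T]$ for every $T<1/(2\varepsilon)$. Its initial value is $(F,G)\le\lambda(P,Q)\le(\cA u_0,\cA w_0)$. By Lemma~\ref{CP},
\[
u(0,t)=d\,M(0,t)\ge\frac{d\,F(0)}{(1-2\varepsilon t)^2}\qquad\text{for }t<\min\Bigl\{\Tm,\frac1{2\varepsilon}\Bigr\}.
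\]
As $F(0)>0$, this forces $\Tm\le1/(2\varepsilon)$, and \eqref{blow} follows from Proposition~\ref{local}.
\end{proof}

\section{Proof of Theorems~\ref{th:small} and~\ref{th:large} and of Proposition~\ref{pr:extra}}\label{sec:morrey}

To pass to Morrey norms we only need the size of
\[
\kappa_0:=\sup_{r>0}\frac P{P_C}=\frac{\|e^\phi\|_{M^{d/4}}}{8(d-2)\sigma_d},\qquad
\kappa_1:=\sup_{r>0}\frac Q{Q_C}=\frac{\|{-\Delta\phi}\|_{M^{d/2}}}{4\sigma_d}.
\]
In \cite[Section 8]{S} this is obtained from the separation result of \cite{BFFG} and the oscillatory expansions of \cite{G}. We give a direct proof instead. For $d\ge13$ it uses the familiar factorization of the linearized operator (cf.\ \cite{Ka,BFFG}). For $d\le12$ it reduces the order by taking a square root, in the spirit of the stability inequality in \cite{DGGW}.

\begin{lemma}\label{kappa}
If $d\ge13$, then $\kappa_0=\kappa_1=1$. If $5\le d\le12$, then $1<\kappa_1\le\kappa_0<\infty$.
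\end{lemma}

\begin{proof}
By Lemma~\ref{asym}, both numbers are finite and at least $1$. By \eqref{rep} we have $-\Delta\phi\le\kappa_0w_C$, and applying $\cA$ gives $\kappa_1\le\kappa_0$. The function $h:=\log u_C-\phi$ on $(0,\infty)$ satisfies
\begin{equation}\label{h}
\Delta^2h=\Lambda r^{-4}(1-e^{-h}),\qquad rh'=r^2Q-4,\qquad\lim_{r\to\infty}h(r)=0.
\end{equation}

\medskip
\textbf{(Case 1)} Let $d\ge13$ and $H(s)=h(e^s)$. By \eqref{h} and \eqref{C2}, the derivatives $H'$, $H''$ and $H'''$ are bounded on $\R$. With $\Pi(\nu)=\nu(\nu-2)(\nu+d-2)(\nu+d-4)$, the equation for $h$ becomes
\[
\Pi(\partial_s)H=\Lambda(1-e^{-H})\le\Lambda H.
\]
We have $\Pi(4-d)=\Pi(0)=0$, while $\Pi(2-\frac d2)=d^2(d-4)^2/16>\Lambda$ because $d^2(d-4)>128(d-2)$ for $d\ge13$. So $\Pi-\Lambda$ has four real roots $\nu_1<\nu_2<\nu_3<0<\nu_4$, and
\[
(\partial_s-\nu_1)(\partial_s-\nu_2)(\partial_s-\nu_3)(\partial_s-\nu_4)H\le0.
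\]
If a function $f$ on $\R$ grows at most linearly and $(\partial_s-\nu)f\le0$, then $e^{-\nu s}f$ is nonincreasing. For $\nu<0$ this product tends to $0$ at $-\infty$, so $f\le0$. For $\nu>0$ it tends to $0$ at $+\infty$, so $f\ge0$. Removing the four factors from left to right, we obtain $H\ge0$. Thus $e^\phi\le u_C$, $P\le P_C$ and $\kappa_0=1$.

\medskip
\textbf{(Case 2)} Let $5\le d\le12$, and suppose that $\kappa_1=1$. By \eqref{h}, $h$ is nonincreasing and hence nonnegative. So $e^\phi\le u_C$, with strict inequality near the origin, and therefore $P<P_C$. By \eqref{rep},
\[
z:=-\Delta h=w_C+\Delta\phi>0.
\]
In particular $h$ has no local minimum, so $h>0$. For $g:=\sqrt{hz}$ we compute
\[
-\frac{\Delta g}{g}=\frac12\Bigl(\frac zh+\frac{\Delta^2h}{z}\Bigr)+\frac14\Bigl(\frac{h'}h-\frac{z'}z\Bigr)^2
\ge\sqrt{\frac{\Delta^2h}{h}}=\frac{\sqrt\Lambda+o(1)}{r^2}\qquad(r\to\infty).
\]
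Now $\sqrt\Lambda>(d-2)^2/4$. Indeed, this is equivalent to $128(d-4)>(d-2)^3$, which holds for $d=5$ and $d=12$, and by convexity in between. So $-\Delta g\ge cr^{-2}g$ for large $r$, with some $c>(d-2)^2/4$. The Euler equation $-\Delta f=cr^{-2}f$ has the oscillating solution
\[
f=r^{1-d/2}\sin(\omega\log r),\qquad\omega^2=c-(d-2)^2/4.
\]
By Sturm's comparison theorem $g$ must vanish somewhere, which is a contradiction. Hence $\kappa_1>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Take $\lambda=1/\kappa_0$, which lies in the required range by Lemma~\ref{kappa}. Theorem~\ref{th:main}\,(i) gives $\Tm=\infty$ and $(M,W)\le\lambda(P,Q)\le(P_C,Q_C)$. These are the asserted bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
(i) Take
\[
u_0=\frac{K_0}{8(d-2)\sigma_d}\,e^\phi,\qquad w_0=\frac{K_1}{4\sigma_d}\,(-\Delta\phi).
\]
These data belong to $\cX$ by Lemma~\ref{asym} and have norms $K_0$ and $K_1$ by Lemma~\ref{kappa}. Theorem~\ref{th:main}\,(ii) gives $\Tm<\infty$.

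(ii) The data $(e^\phi,-\Delta\phi)$ generate a stationary solution, and their norms exceed the stated values by Lemma~\ref{kappa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:extra}]
For $k>0$ put $s=r^2+k$ and $(\overline M,\overline W)=\bigl(8(d-2)s^{-2},\,4s^{-1}\bigr)$. From $Ds^{-m}=(d-2m)s^{-m}+2mks^{-m-1}$ and $L=2\partial_sD$ we find $D\overline M>0$ and
\[
\cN(\overline M,\overline W)=\bigl(-64(d-2)ks^{-4},\ -32ks^{-3}\bigr).
\]
For $0<\theta<1$ it follows that $\cN(\theta\overline M,\theta\overline W)\le\theta\,\cN(\overline M,\overline W)\le0$, so $\theta(\overline M,\overline W)$ is a supersolution.

By assumption, $(\cA u_0,\cA w_0)\le\theta^3(P_C,Q_C)$ for some $\theta\in(0,1)$. Where $r^2\ge\theta s$, we have $\theta^3(P_C,Q_C)\le\theta(\overline M,\overline W)$. Elsewhere $s<k/(1-\theta)$, so for small $k$ both $\theta\overline M$ and $\theta\overline W$ exceed $\|u_0\|_\infty+\|w_0\|_\infty$ there. For such $k$, Lemma~\ref{CP} gives
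\[
(M,W)\le\theta(\overline M,\overline W)\le\theta(P_C,Q_C)\qquad\text{for }t<\Tm.
\]
This proves the bounds on the norms. Since $r\overline W$ is bounded, $\Tm=\infty$ by Lemma~\ref{extend}.
\end{proof}

\end{document}
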